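\documentclass[prl,twocolumn,amsmath,amssymb]{revtex4}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\title{Extension and ultimate limit of the partial-wave dispersive
determination of $\pi\pi$ poles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Roy and GKPY equations fix the $f_0(500)$ and $f_0(980)$ poles without
a model, but they cease to hold near 1.1 GeV. Using only axiomatic
analyticity and the same input, we continue every $\pi\pi$ partial wave
to an explicit complex region that extends to 1.54 GeV and reaches
$\im\sqrt s=245$ MeV at $\re\sqrt s=1.27$ GeV. Inside it, all
second-sheet poles and couplings follow from absorptive parts and two
scattering lengths. We also prove that such extensions must end. No
linear equation of this kind, with an absolutely convergent sum over
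partial waves, exists for $\re s\geq(16m_\pi)^2=(2.23\ {\rm GeV})^2$,
even under Mandelstam analyticity. The results are analytic, and no new
fit to data is made.
\end{abstract}

\maketitle

The range over which $\pi\pi$ partial waves can be continued to complex
energies matters for several reasons. First, a resonance is defined by
its pole, and for a wide state the pole depends strongly on how the
continuation is made. Second, the scalars among which the lightest
glueball is sought lie between 1 and 2 GeV, where the data are in
conflict and constraints on individual waves are most needed. Third,
the same equations are used to impose unitarity in the dual $S$-matrix
bootstrap, whose reach is tied to theirs \cite{EGGZ}.

Below 1.1 GeV the method is well established. Roy equations \cite{Roy}
were shown in \cite{CCL} to hold in a complex domain containing the two
lightest scalars. With their once-subtracted version, the GKPY equations
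\cite{GKPY}, Garc\'{\i}a-Mart\'{\i}n {\it et al.} \cite{GKPR} obtained
from data the poles $(457^{+14}_{-13})-i(279^{+11}_{-7})$ MeV and
$(996\pm7)-i(25^{+10}_{-6})$ MeV. Later determinations are found in
\cite{Moussallam,PRR,SINN}. Heavier states have been reached by applying
continued fractions to forward dispersion relations \cite{PRR,Rodas},
which, however, do not separate the angular momenta.

The obstacle is the convergence of the partial-wave series inside the
dispersive integrals. It can be pushed back by dispersing along curves
that are symmetric in the three channels \cite{AK,MRW,AE}, see
Table~\ref{tab:ranges}. These equations have not been used in practice
\cite{PRR}, and we know of no explicit complex region for them at the
energies of the heavier resonances. Whether the range can be made
infinite is an old question \cite{AC}. The recent equations of
\cite{EGGZ} do hold at all physical energies, but they contain an extra
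integral over the amplitude at imaginary energies, which is not measured.

\begin{table}
\centering
\begin{tabular}{|l|c|l|}\hline
 & $s_{\max}/m_\pi^2$ & Comment\\\hline
\cite{Roy,GKPY} & 60 (68) & complex domain in \cite{CCL}\\\hline
\cite{AK} & 89.9 & symmetric lines\\\hline
\cite{MRW} & 125.31 & symmetric lines\\\hline
\cite{AE} & 164.4 & hyperbolas\\\hline
\cite{EGGZ} & $\infty$ & needs unphysical input\\\hline
\end{tabular}
\caption{Upper end of the real interval covered by earlier partial-wave
equations, as compiled in \cite{EGGZ}. The value in parentheses assumes
Mandelstam analyticity.}
\label{tab:ranges}
\end{table}

The purpose of this Letter is to enlarge the complex domain on which the
determination of \cite{GKPR} rests, and to bound all possible
enlargements. We work in the isospin limit and set $m_\pi=1$. There are
two results.

(A) Every partial wave $t^{(I)}_\ell(s)$ is given, in terms of the
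physical $\im t^{(I')}_{\ell'}$ and the scattering lengths
$a^{(0)}_0,a^{(2)}_0$, by the projection of Eq.~(\ref{main}) below,
throughout the convex hull ${\cal D}$ of the points
\be
50\pm34i,\ \ 80\pm32i,\ \ 100\pm25i,\ \ 119\pm9i,\ \ 122 .
\label{hull}
\ee

(B) For no partial wave does a Roy-like equation, in the sense of
Eqs.~(\ref{roylike}) and (\ref{abs}) below, exist at any point with
\be
\re s\geq256 .
\label{limit}
\ee

The first result overlaps the Roy and GKPY domain and doubles its reach
in $s$. It uses the curves of Mahoux, Roy and Wanders \cite{MRW}, and
what is new is the explicit complex region. The second is, to our
knowledge, the first upper bound of its kind. It shows that the
1.79 GeV attained on the real axis in \cite{AE} cannot be raised by more
than 25\%. We now give both derivations in full.

Let $q=s-4$, $z=(t-u)/q$, $Q=q^2/4$ and $p=tu=Q(1-z^2)$, with primes for
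the same quantities at the integration energy $s'$. The isospin
amplitudes are
$T^{(I)}=32\pi\sum_\ell(2\ell+1)t^{(I)}_\ell P_\ell(z)$.
We use the following standard results \cite{Lehmann,Martin,JinMartin}.
(i) For $|t|<4$ the amplitudes are analytic apart from the cuts $s\geq4$
and $u\geq4$, and they are $O(|s|^{2-\epsilon})$ for small $|t|$.
(ii) At physical $s$ they are analytic in $z$ around $[-1,1]$.
(iii) For $0\leq t<4$ the absorptive parts are integrable at infinity
with weight $s'^{-3}$.
(iv) Their partial-wave series converge in the ellipse with foci
$t=0,-q'$ and right extremity
\be
r=\frac{16s'}{q'},\qquad \frac{256}{s'},\qquad \frac{4s'}{s'-16},
\ee
for $s'\leq16$, $16\leq s'\leq32$ and $s'\geq32$, respectively. With
$B=r(r+q')$, this ellipse is $|p'|+|Q'-p'|<Q'+2B$ or, in polar form,
\be
|p'|\left[1+\frac{Q'}{B}\sin^2\frac{\arg p'}{2}\right]<Q'+B .
\label{ellipse}
\ee
For $s'\geq32$ and $y=s'-16$,
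\be
B=4y+128+\frac{1280}{y}+\frac{4096}{y^2}.
\label{B}
\ee
Since $0.4y+1280/y>45$, and $B\geq288$ on $[30,32]$, we have
\be
B\geq4(q'+20),\quad B\geq3.6(q'+36)\qquad(s'\geq30).
\label{Blow}
\ee

Isospin is handled with fully symmetric functions, as in
\cite{Roskies,MRW}. Let $A(s,t,u)=A(s,u,t)$ be the usual invariant
amplitude. Let $\Pi(w)=G_0+G_1w+G_2w^2$ take the values $A(s,t,u)$,
$A(t,u,s)$, $A(u,s,t)$ at $w=s,t,u$. Then
\begin{gather}
T^{(0)}=3\Pi(s)+T^{(2)},\nonumber\\
T^{(1)}=\Pi(t)-\Pi(u),\qquad T^{(2)}=\Pi(t)+\Pi(u),
\label{iso}
\end{gather}
and conversely, with $D=(s-t)(s-u)=s(2s-4)+p$,
\begin{align}
G_2&=\frac{1}{6D}\left[2T^{(0)}-5T^{(2)}
-3(3s-4)\frac{T^{(1)}}{qz}\right],\nonumber\\
G_1&=\frac{T^{(1)}}{qz}+qG_2,\quad
G_0=\frac{T^{(2)}}{2}+\frac{T^{(1)}}{2z}+pG_2 .
\label{G}
\end{align}
The $G_k$ are symmetric in $s,t,u$, and they are regular where two nodes
coincide, because the values then coincide too. Hence they are analytic
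functions of $X=sq-p=-(st+tu+us)$ and $Y=stu$. Let $W_k(s,p)$ be $DG_k$
with each $t^{(I)}_\ell$ replaced by $\im t^{(I)}_\ell$. It is analytic
in $p$ inside the ellipse (\ref{ellipse}). The representation we need is
\begin{align}
G_k=c_k&+\frac1\pi\int_4^\infty\! ds'\bigg\{
\frac{W_k(s',p')}{\Delta}-\frac{W_k(s',0)}{s'^2q'}\nonumber\\
&-\frac{\lambda}{s'(s'+\lambda)}\,
\frac{W_k(s',p')-W_k(s',0)}{p'}\bigg\},
\label{main}
\end{align}
where $\Delta=(s'-s)(s'-t)(s'-u)$,
\be
\lambda=\frac{sp}{sq-p-x},\qquad
p'=\lambda\,\frac{s'q'-x}{s'+\lambda},\qquad x=800,
\label{lambda}
\ee
and the constants are
\begin{gather}
c_2=\frac1\pi\int_4^\infty\! ds'\,\frac{W_2(s',0)}{s'^2q'},\qquad
c_0=16\pi a^{(2)}_0,\nonumber\\
c_1=\frac{4\pi}{3}\left(2a^{(0)}_0-5a^{(2)}_0\right)-4c_2 .
\label{const}
\end{gather}
Related forms for identical scalars appear in \cite{EGGZ,SS}.

To derive it, take first $x=-1$ and $\lambda$ small. On the line
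$Y=\lambda(X-x)$ one has
$(s+\lambda)(t+\lambda)(u+\lambda)=\lambda^3+4\lambda^2-\lambda x$.
One of the three variables is therefore small, and (i) applies. Thus
$G_k$ is $o(X)$ on this line, and it is analytic off the arc
$X'=s'q'-p'$, $s'\geq4$, along which
\be
\frac{dX'}{ds'}=\frac{D'}{s'+\lambda},\qquad
X'-X=\frac{\Delta}{s'+\lambda}.
\ee
Cauchy's theorem, subtracted at $(X,Y)=(x,0)$, gives
\be
G_k-G_k(x,0)=\!\int_4^\infty\!\frac{ds'}{\pi}W_k(s',p')
\left[\frac1\Delta-\frac{1}{s'(s'q'-x)}\right].
\label{cauchy}
\ee
Subtracting the same relation for $\lambda=0$, evaluated at threshold,
yields Eq.~(\ref{main}) with $c_k=G_k(0,0)$. The forward $G_2$ vanishes
at infinity, so it needs no subtraction, which gives $c_2$. The
threshold values of $\Pi(0)$ and $\Pi(4)$ give $c_0$ and $c_1$. Now fix
$\re s\geq50$ and take $p$ small. Then $\lambda$ stays small for all
$x\in[-1,800]$, and the right side of Eq.~(\ref{main}) is analytic in
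$x$. The identity therefore persists at $x=800$.

Next we show that $p'$ lies in the ellipse (\ref{ellipse}), for every
$s'$, whenever $\lambda$ belongs to the convex set
\be
\Lambda:\qquad f(\lambda)\equiv\frac{|\lambda|}{42}
+\frac{|\lambda|-\re\lambda}{8}\leq1 .
\ee
With $\theta=\arg\lambda$ and $\eta=\sin^2(\theta/2)$, this reads
$1/|\lambda|\geq1/42+\eta/4$. Hence
\be
\left|1+\frac{s'}{\lambda}\right|\geq\cos\theta+\frac{s'}{|\lambda|}
\geq1+\frac{s'}{42}+\eta\,\frac{s'-8}{4}.
\label{den}
\ee
If $s'q'\geq800$, then $s'>30$ and $|\arg p'|\leq|\theta|$. Comparing
the terms with and without $\eta$, it suffices to have
\begin{align}
s'q'-800&<(Q'+B)(1+s'/42),\label{ca}\\
(s'q'-800)\,Q'/B&\leq(Q'+B)(s'-8)/4 .\label{cb}
\end{align}
By Eq.~(\ref{Blow}), 168 times the difference of the two sides of
(\ref{ca}) is at least
$(q'-70)^2(q'+32.4)+144.8q'-513.6>0$. Inequality (\ref{cb}) follows from
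$s'q'<4(Q'+B)$ and $4q'^2\leq B(q'-4)$.

If instead $s'q'<800$, it suffices that $|p'|<B$, that is,
$s'q'+B|1+s'/\lambda|>800$. For $s'\leq8$, Eq.~(\ref{den}) bounds the
second term below by $r^2q'/4\geq1024$. For $8\leq s'\leq16$ we have
$r\geq64/3$ and $r+q'\geq32$, so that term exceeds 812. For
$16\leq s'\leq32$, the function $s'q'+B(1+s'/42)$ is convex and
stationary at $s'=16$, where it exceeds 810. This covers all cases.

The integral in Eq.~(\ref{main}) also converges at infinity for
$\lambda\in\Lambda$. Indeed, the confocal ellipse through $p'$ has a
right extremity that tends to $(|\lambda|-\re\lambda)/2<3.7$. By
positivity, $W_k$ is then bounded by a constant times $s'^2$ times the
absorptive parts at a fixed $t<4$. The bracket in Eq.~(\ref{cauchy}) is
$O(s'^{-5})$, and (iii) applies.

It remains to check that $\lambda\in\Lambda$ for $s\in{\cal D}$ and
$-1\leq z\leq1$. At $z=0$, $\lambda$ equals
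\be
\lambda_0(s)=\frac{sq^2}{3s^2-8s-3216}
=\frac s3-\frac{16}{9}+\sum_\pm\frac{R_\pm}{s-s_\pm},
\ee
with $s_+\simeq34.10$, $s_-\simeq-31.44$, $R_+\simeq157.2$ and
$R_-\simeq200.8$. For $\re s\geq50$ one has
$\sum_\pm R_\pm/|s-s_\pm|^2<2/3$. Thus $\lambda_0(s)$ lies in the
rectangle
\be
\frac{\re s}{3}-\frac{16}{9}\leq\re\lambda\leq\lambda_0(\re s),\quad
|\im\lambda|\leq\frac{|\im s|}{3}.
\label{rect}
\ee
Both $\Lambda$ and the real function $\lambda_0(\re s)$ are convex. It
is therefore enough to test the corners of this rectangle at the
vertices (\ref{hull}), which is done in Table~\ref{tab:vertices}.

\begin{table}
\centering
\begin{tabular}{|c|c|c|c|c|}\hline
$s$ & $\sqrt s$ (MeV) & $\lambda_0(\re s)$ & $f$, left & $f$, right\\\hline
$50+34i$ & $1037+319i$ & 27.240 & 0.923 & 0.985\\\hline
$80+32i$ & $1272+245i$ & 30.115 & 0.918 & 0.990\\\hline
$100+25i$ & $1406+173i$ & 35.468 & 0.912 & 0.988\\\hline
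$119+9i$ & $1524+58i$ & 41.075 & 0.920 & 0.994\\\hline
$122$ & $1542$ & 41.985 & 0.926 & 0.9996\\\hline
\end{tabular}
\caption{Vertices of ${\cal D}$, and the values of $f$ at the left and
right corners of the rectangle (\ref{rect}). All of them are below one.}
\label{tab:vertices}
\end{table}

As $z^2$ grows, $\kappa=1/\lambda$ moves along a ray,
\be
\kappa=\frac1{\lambda_0}+\left(\frac1{\lambda_0}+\frac1s\right)
\frac{z^2}{1-z^2}.
\ee
Write $\lambda_0=s/[3(1-\delta)]$, where $\delta=16(200-q)/(3q^2)$
obeys $|\delta|<0.4$ in ${\cal D}$. The angle $\chi$ between $\kappa$
and the direction of the ray starts at
$|\arg(1+\lambda_0/s)|\leq\arcsin0.4$ and does not increase. The
derivative of $|\kappa|-\eta/4$ with respect to arc length is at least
$\cos\chi-|\sin\theta|\sin\chi/(8|\kappa|)$. While $\lambda\in\Lambda$
we have $|\kappa|\geq\sqrt{\eta/42}$, so that
$|\sin\theta|/(8|\kappa|)<1.63$ and the derivative is positive. Hence
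$\lambda$ never leaves $\Lambda$.

For real $s\in[50,122]$, taken on the upper rim of the cut, both sides
of Eq.~(\ref{main}) are now analytic in $p$ along the physical interval,
the left one by (ii). They agree for small $p$, and hence at all angles.
The projection of the right side, through Eq.~(\ref{iso}), is analytic
in the upper half of ${\cal D}$ and has the physical partial wave as its
boundary value. It is thus the first-sheet continuation, and the lower
half follows by reflection. This proves (A). As in \cite{CCL,GKPR}, the
second-sheet amplitude is $t_\ell/S_\ell$, with
$S_\ell=1+2i\sqrt{q/s}\,t_\ell$. Its poles in ${\cal D}$ are the zeros
of $S_\ell$, and at a simple zero the coupling is
\be
g^2=-16\pi(2\ell+1)\,\frac{t_\ell}{q^\ell\,dS_\ell/ds}.
\ee

We turn to (B). By a Roy-like equation at the point $s$ we mean an
identity
\be
t^{(I)}_\ell(s)=C+\sum_{I',\ell'}\int_4^\infty\! ds'\,
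K^{I'}_{\ell'}(s')\,\im t^{(I')}_{\ell'}(s'),
\label{roylike}
\ee
valid for all bounded, crossing-symmetric amplitudes with Mandelstam
analyticity. Here $C$ is any fixed linear combination of finitely many
threshold parameters. Analyticity makes $\im t_{\ell'}$ fall roughly
like $\xi^{-\ell'}$, where $\xi+1/\xi=2+4r/q'$. For $s'\geq32$, the same
$r$ follows from the Mandelstam representation \cite{CCL}. All we ask of
the kernels is absolute convergence for any faster decrease, and only on
one interval:
\be
\sum_{I',\ell'}\int_{36}^{180}\! ds'\,
\frac{|K^{I'}_{\ell'}(s')|}{[(1+\epsilon)\xi]^{\ell'}}<\infty
\quad\mbox{for all }\epsilon>0 .
\label{abs}
\ee
For $s$ off this interval, the condition holds whenever the kernels come
from Legendre polynomials evaluated inside the ellipses. This is the
case for the Roy and GKPY equations and for Eq.~(\ref{main}).

We will construct a function that is smaller on all these ellipses than
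at the point $s$, and then take its powers, a device familiar from the
theory of polynomial hulls. With $\alpha=\sqrt{180-w}$ and
$\gamma=\sqrt{36-w}$, define
\be
d(w)=\frac{4}{81}\frac{(\alpha+2\gamma)^4}{(\alpha+\gamma)^2},\qquad
\frac{d'(w)}{d(w)}=\frac{-3}{\gamma(\alpha+2\gamma)} .
\label{d}
\ee
This function is analytic and free of zeros off $[36,180]$, and it
behaves as $-w$ at infinity. On both rims of the cut,
$|d(s')|=(s'+12)^2/324$. Taking the discontinuity of $d'/d$ gives
\begin{gather}
\log|d(w)|=\int_{36}^{180}\!d\mu(\nu)\log|\nu-w|,\nonumber\\
d\mu=\sqrt{\frac{180-\nu}{\nu-36}}\,\frac{d\nu}{\pi(\nu+12)},
\end{gather}
and $\mu$ is a probability measure. Thus $|d|$ is a geometric mean. We
will use that the geometric mean of positive functions is increasing,
concave and superadditive. Our test function is
\begin{gather}
F=\frac{n}{d(s)\,d(t)\,d(u)},\label{F}\\
n=stu+9(st+tu+us)+6600\nonumber\\
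=(s+9)p-9sq+6600 .\nonumber
\end{gather}
It is real-analytic, fully symmetric and bounded. Its only singularities
are the cuts $[36,180]$ in each variable, so that its double spectral
functions lie inside the Mandelstam region. We claim that
\begin{align}
|F|&<0.54&&\mbox{on the ellipses, }36\leq s'\leq180,\label{small}\\
|F|&>0.55&&\mbox{at }z=0,\ \re s\geq256 .\label{large}
\end{align}

To prove (\ref{small}), put $v=s'+12\in[48,192]$ and
\be
M(p')=|d(t')d(u')|=\exp\!\int\! d\mu\log|p'+\nu(\nu+q')| .
\ee
We need $600|n|<v^2M$. The closed ellipse lies in the disk with diameter
$[-B,Q'+B]$, and by the maximum principle we need only consider its
boundary circle. There, $|n|^2$ is affine and $M^2$ is concave in the
cosine of the polar angle. So only the two ends $p'=Q'+B$ and $p'=-B$
must be tested, and we label them $\pm$. Equation (\ref{B}) gives
$(s'+9)B\leq4v^2+4v+3293$, whence
\begin{align}
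n_+&\leq v^3/4-13.75v^2+344v+7973,\nonumber\\
0<-n_-&\leq13v^2-248v-1579 .
\end{align}
Superadditivity gives $M_+\geq d(-q'/2)^2+B$. The function $d(-q'/2)$ is
concave in $s'$, with end values $d(-16)>71.6$ and $d(-88)>145.5$, so it
exceeds $0.513v+46.9$. Since $B$ is convex, $M_-=d(r)\,d(-q'-r)$ is also
concave in $s'$, and its end values exceed 4483 and 11918. With
Eq.~(\ref{Blow}) we obtain
\begin{align}
M_+&\geq0.263v^2+51.7v+2271,\nonumber\\
M_-&\geq51.6v+2000 .
\end{align}
Substituting these bounds, we find on the whole interval
\begin{align}
v^2M_+-600n_+\geq{}&(v-48)\big[(v-169)^2(0.263v+3.218)\nonumber\\
&+9301.198-15.307v\big]\nonumber\\
&+74303.808>0,\nonumber\\
v^2M_-+600n_-\geq{}&(v-59)^2(51.6v+288.8)\nonumber\\
&+3258.8v-57912.8>0 .
\end{align}
The remaining sign is covered by $n_+>n_-$ and $M_+>M_-$. This proves
(\ref{small}).

For (\ref{large}), note that at $z=0$
\be
n=\frac{q^3}{4}\left(1-\frac{23}{q}-\frac{144}{q^2}
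+\frac{26400}{q^3}\right).
\ee
Thus $F$ has no zeros in the half-plane, and $|F|\to1$ at infinity. By
the minimum principle it suffices to treat the line $\re s=256$. There,
with $\omega=252^2/|q|^2\in(0,1]$, the logarithm of
$4|d(s)d(-q/2)^2/q^3|$ is
\begin{align}
L(\omega)=\int\! d\mu\,\Big\{&\tfrac12\log\Big[1-\omega
+\omega\frac{(256-\nu)^2}{252^2}\Big]\nonumber\\
&+\log\Big[1-\omega+\omega\frac{(126+\nu)^2}{126^2}\Big]\Big\}.
\end{align}
This is concave in $\omega$. From Eq.~(\ref{d}), the integral
$\int d\mu/(w-\nu)^2=-(d'/d)'$ is below $2.92\times10^{-5}$ at $w=256$
and below $3.07\times10^{-5}$ at $w=-126$. Hence
$L'(1)>1.5-0.928-0.488>0$, and $L(\omega)\leq L(1)$. Finally,
$|d(256)|<193.26$ and $d(-126)<183.98$. Bounding the bracket in $n$ by
the triangle inequality,
\be
|F|\geq\frac{3619932}{193.26\times183.98^2}>0.553 .
\ee

We must also exclude a cancellation in the partial-wave projection. Fix
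$\re s\geq256$ and let $\tau=1-z^2$. Up to a factor independent of $z$,
$|F|$ is the geometric mean of $|\tau-\tau_0|/|\tau+\tau_\nu|$, where
\be
\tau_\nu=\frac{4\nu(\nu+q)}{q^2},\qquad
\tau_0=\frac{36}{q}\left[1-\frac{9+2200/(3q)}{s+9}\right].
\ee
The fraction inside the bracket is at most $12/|q|$ in modulus. So
$|\tau_0|<38/|q|$ and $\re\tau_0\geq8640/|q|^2$. Together with
$1+\tau_\nu=(1+2\nu/q)^2$, this gives
\be
\rho_\nu\equiv\frac{|1-\tau_0|}{|1+\tau_\nu|}<1,\qquad
\frac{|\tau_0|}{|1-\tau_0|}<\frac{45}{|q|}<
\frac{|\tau_\nu|}{|1+\tau_\nu|}.
\ee
In the last step we used $|q+\nu|\geq|q+2\nu|/2$ and
$4\nu|q|\geq112\,|q+2\nu|$. The set
$|\tau-\tau_0|<\rho_\nu|\tau+\tau_\nu|$ is therefore a disk that
contains $\tau=0$ and has $\tau=1$ on its boundary. The segment $[0,1)$
lies inside it and meets the boundary transversally. Consequently $|F|$
has a unique maximum on $[-1,1]$, at $z=0$, near which
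$F=F|_{z=0}\exp[-bz^2+O(z^4)]$ with $\re b>0$.

Now take $A=F^N$ if $\ell$ is even and $A=F^N/d(s)$ if $\ell$ is odd.
In the first case $T^{(0)}=5F^N$ and $T^{(2)}=2F^N$. In the second,
$T^{(1)}=F^N[1/d(t)-1/d(u)]$, which has a simple zero at $z=0$. Since
$P_\ell(0)\neq0$ for even $\ell$ and $P'_\ell(0)\neq0$ for odd $\ell$,
Laplace's method and (\ref{large}) give, for large $N$,
\be
|t^{(I)}_\ell(s)|\geq{\rm const}\times N^{-3/2}\,0.55^N .
\label{lhs}
\ee
On the other hand, the absorptive parts vanish outside $[36,180]$. By
compactness, (\ref{small}) also holds on the ellipses of parameter
$(1+\epsilon)\xi$, for some $\epsilon>0$. Bernstein's theorem on
polynomial approximation then gives
\be
|\im t^{(I')}_{\ell'}(s')|\leq{\rm const}\times
0.54^N[(1+\epsilon)\xi]^{-\ell'},
\ee
uniformly in $N$, $\ell'$ and $s'$. At threshold
$|F|\leq6600/(32\cdot36^2)<0.16$, so Cauchy's estimates give
$C=O(0.54^N)$. By (\ref{abs}), the whole right side of
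Eq.~(\ref{roylike}) is $O(0.54^N)$. This contradicts (\ref{lhs}) and
proves (B).

These results call for some comments. First, (A) gives the first and
second sheets. Above the inelastic thresholds, the $f_0(1370)$ or
$f_0(1500)$ poles lie on other sheets, and reaching them takes a further
continuation \cite{PRR}. Equation (\ref{main}) provides a test of that
continuation at complex energies for each wave separately, which forward
relations cannot do. Second, the $f_0(980)$ lies in ${\cal D}$, so
Eq.~(\ref{main}) offers a further determination of it. We have not
evaluated the integrals with data, and we claim no reduction of the
uncertainties in \cite{GKPR,Moussallam,PRR,SINN}. Third, (B) concerns
linear identities, and the amplitudes $F^N$ are not unitary. It does not
exclude methods that use unitarity or {\it a priori} bounds, or that
resum the partial-wave series outside its ellipse. Any all-energy
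equations must depart from (\ref{roylike}) or (\ref{abs}) in some way.
This includes those proposed in \cite{AC}, whose details we have not
been able to examine. In particular, the extra integral of \cite{EGGZ}
cannot be traded for an absolutely convergent sum over physical
absorptive parts. Fourth, the parameters of $F$ were chosen to allow a
check by hand, and 256 is not the optimal constant.

To conclude, we have extended the model-independent continuation behind
the $f_0(500)$ and $f_0(980)$ determinations to an explicit complex
region reaching 1.54 GeV, with no additional input. We have also shown
that no closed Roy-like equation exists beyond 2.23 GeV. The exact
endpoint of the method remains to be found.

\end{document}
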